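\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\sib}{sib}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\title[Siblings of a universal structure]{Siblings of a relational structure which is universal for its age}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two relational structures are \emph{siblings} if each embeds into the other. Thomass\'e conjectured that a countable structure has $1$, $\aleph_0$ or $2^{\aleph_0}$ siblings up to isomorphism. This is now known to fail in general.

We prove the conjecture for every countable structure which is universal for its age, with no finiteness assumption on the signature or the profile. This covers all countable homogeneous structures and all countable $\aleph_0$-categorical structures. We also show that an $\aleph_0$-categorical structure has fewer than $2^{\aleph_0}$ siblings exactly when it is cellular. This solves a problem of Laflamme, Pouzet, Sauer and Woodrow, which Braunfeld and Laskowski had solved for finite signatures. The main tool is a decomposition of the extensions of a canonical sibling into finite independent pieces.
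\end{abstract}
\maketitle

\section{Introduction}

Two relational structures are \emph{siblings} if each of them embeds into the other, and $\sib(R)$ denotes the number of isomorphism types of siblings of $R$. All structures in this paper are countable and have at most countably many relations. Thomass\'e \cite{thomasse} conjectured that $\sib(R)$ is always $1$, $\aleph_0$ or $2^{\aleph_0}$. This holds for chains \cite{LPW} and for direct sums of chains \cite{abdi}. It fails in general: Abdi, Laflamme, Tateno and Woodrow \cite{ALTW} constructed, for each integer $n\geq 1$, a locally finite tree with exactly $n$ siblings.

The \emph{age} of $R$ is the set of isomorphism types of its finite restrictions, and $R$ is \emph{universal for its age} if every countable structure with that age embeds into $R$. We only need one consequence of universality. Call $R$ \emph{inductive} if the union of every increasing sequence of siblings of $R$ is a sibling of $R$. Our main result is the following.

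\begin{theorem}\label{thm:main}
If a countable relational structure $R$ is universal for its age, or more generally is inductive, then $\sib(R)$ is $1$, $\aleph_0$ or $2^{\aleph_0}$.
\end{theorem}

In the first two cases we also describe all the siblings (Theorem \ref{thm:structure}). For $\aleph_0$-categorical structures the three cases can be recognized directly. A structure is \emph{finitely partitionable} \cite{HM} if its domain has a finite partition such that all permutations preserving each block are automorphisms. It is \emph{cellular} \cite{schmerl} if the complement of some finite set can be split into tuples of a common length so that every permutation of these tuples, extended by the identity, is an automorphism.

\begin{theorem}\label{thm:categorical}
Let $R$ be a countable $\aleph_0$-categorical relational structure. Then
\[
\sib(R)=\begin{cases}
1&\text{if $R$ is finitely partitionable,}\\
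\aleph_0&\text{if $R$ is cellular and not finitely partitionable,}\\
2^{\aleph_0}&\text{if $R$ is not cellular.}
\end{cases}
\]
\end{theorem}

Laflamme, Pouzet, Sauer and Woodrow \cite[Theorem 1.1]{LPSW} proved that an $\aleph_0$-categorical structure has one sibling if it is finitely partitionable, and infinitely many otherwise. Theorem \ref{thm:categorical} solves their Problem 8.1. Their Problem 8.2 asks for the same conclusion when $R$ is universal for its age and has \emph{finite profile}, that is, finitely many restrictions of each finite size up to isomorphism.

Braunfeld and Laskowski \cite[Corollary 1.2]{BL} solved both problems for finite signatures, refining the count of the structures of a given age in \cite{MPW}. They also showed that, for infinite signatures, the description by cellularity can fail under the hypotheses of Problem 8.2 \cite[Example 6]{BL}. Theorem \ref{thm:main} shows that the other part of that problem, the trichotomy, is true, even without the hypothesis on the profile. For homogeneous structures of infinite profile we know of no earlier proof even that $\sib(R)$ is one or infinite.

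Infinite signatures are needed for the version of the question for permutation groups. Let $G$ act on a countable set $E$. Following \cite{LPSW}, call a partial map on $E$ a \emph{$G$-local embedding} if each of its finite restrictions extends to a member of $G$. Let $\sib(G)$ be the number of subsets of $E$ containing the image of $E$ under such a map, counted up to bijective $G$-local embeddings. It is shown in \cite{LPSW} that $\sib(G)$ is one or infinite when $G$ is closed and oligomorphic. No hypothesis on $G$ is needed.

\begin{corollary}
For every permutation group $G$ on a countable set, $\sib(G)$ is $1$, $\aleph_0$ or $2^{\aleph_0}$.
\end{corollary}

\begin{proof}
Let $R$ be the structure whose relations are the orbits of $G$ on the sets $E^n$. Its local isomorphisms are the $G$-local embeddings, so $\sib(G)=\sib(R)$. It is homogeneous, hence universal for its age, and Theorem \ref{thm:main} applies.
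\end{proof}

\subsection{An outline of the proof}

Three examples show what has to be done. If $R$ is the disjoint union of infinitely many complete graphs $K_n$, a sibling is obtained by adding complete graphs of sizes $1,\dots,n-1$. There are finitely many kinds of pieces to add, hence countably many siblings. If $R$ is an equivalence relation with infinitely many classes, all infinite, one can add a class of any finite size. There are infinitely many kinds of pieces, and $2^{\aleph_0}$ siblings. If $R$ is the chain $\Q$, one can add a largest element. When this is done twice, the two new elements cannot be exchanged, and this again leads to $2^{\aleph_0}$ siblings.

In general, an inductive structure has a canonical sibling $M$, which we call \emph{rich}. A finite extension of $M$ is \emph{thin} if $M$ is maximal among its rich restrictions. Suppose that $\sib(R)<2^{\aleph_0}$. The compactness theorem is not available when the profile is infinite. We replace it by a finiteness theorem for thin extensions (Theorem \ref{thm:finite}). It implies that thin extensions have a commutative product, and so decompose into connected pieces. We then recover the approximate multiplicities of the pieces from the automorphisms with finite support. It follows that the number $\delta$ of kinds of pieces is finite, and that $\sib(R)=\aleph_0^{\,\delta}$.

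Several ingredients come from earlier work. Rich structures are a variant of existentially universal structures \cite{pouzet}. Their use here was suggested in \cite[Section 8]{LPSW}, where the $\aleph_0$-categorical case rests on Saracino's theorem \cite{saracino}. Siblings are told apart by the sizes of finite invariant classes in both \cite{LPSW} and \cite{BL}. From \cite{BL} we take the notion of a clique, the naming of finitely many constants, and the use of a shortest counterexample to control tuples spread over several added pieces. In particular, Theorem \ref{thm:order} is a variant of the result of \cite[Section 3]{BL}.

\subsection{Organization of the paper}
Section \ref{sec:basic} contains the definitions and the construction of the rich sibling. Section \ref{sec:order} deals with ordered sequences. Thin extensions are introduced in Section \ref{sec:thin}, decomposed in Section \ref{sec:sums} and counted in Section \ref{sec:count}. The two theorems are proved in Sections \ref{sec:main} and \ref{sec:categorical}. Section \ref{sec:conclusion} states two problems.

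\section{Basic definitions}\label{sec:basic}

We refer to \cite{fraisse} and \cite{cameron} for background. Homogeneous structures are universal for their age. So is an $\aleph_0$-categorical structure $R$, since by compactness a countable structure with the same age embeds into a countable model of the theory of $R$. A structure universal for its age is inductive, because the union of an increasing sequence of its siblings has the same age.

From now on $R$ is inductive, and \emph{sibling} means sibling of $R$. A structure lying between two siblings is a sibling.

\subsection{Types and cliques}
We identify a subset of a structure with the restriction to that subset. A \emph{tuple} is a finite sequence of distinct elements. We use the same letter for the set of its entries, and write $ab$ for concatenation. A map \emph{fixes} a set if it fixes each of its elements.

Let $a$ and $b$ be tuples in two extensions of a structure $X$. They have \emph{the same type over $X$}, written $a\equiv_X b$, if some isomorphism of $X\cup a$ onto $X\cup b$ fixes $X$ and sends $a$ to $b$. Thus types are quantifier-free, and $a\equiv_X b$ as soon as $a\equiv_H b$ for all finite $H\subseteq X$.

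\begin{lemma}\label{lem:constants}
Suppose that $2^{\aleph_0}$ siblings contain a finite set $P$, and that no isomorphism between two distinct ones fixes $P$. Then $\sib(R)=2^{\aleph_0}$.
\end{lemma}

\begin{proof}
There are only countably many maps from $P$ into a given sibling. So each isomorphism type occurs at most countably often in the family. Also $\sib(R)\leq 2^{\aleph_0}$, since every sibling embeds into $R$.
\end{proof}

Let $\Gamma(N)$ be the group of automorphisms of $N$ which move only finitely many points. The \emph{swap} of two disjoint tuples of the same length exchanges them coordinate by coordinate and fixes all other points. The tuples are \emph{exchangeable} in $N$ if their swap belongs to $\Gamma(N)$. A \emph{clique} is a family of pairwise exchangeable tuples. An injection between two subfamilies of a clique, extended by the identity outside the clique, is a local isomorphism: on each finite set it agrees with a product of swaps. Hence a structure is cellular if and only if it is the union of a finite set and a clique.

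\subsection{Rich siblings}
Write $N\preceq N'$ if $N\subseteq N'$ and, for every finite $F\subseteq N$, some embedding of $N'$ into $N$ fixes $F$. A sibling $M$ is \emph{rich} if $M\preceq N$ for every sibling $N\supseteq M$. A \emph{copy} in a sibling $N$ is a rich restriction of $N$.

\begin{lemma}\label{lem:rich}
\begin{enumerate}[(a)]
\item A sibling in which every finite set lies in a copy is rich.
\item Every sibling has a rich extension.
\item If $e\colon M\to M'$ is an embedding between rich siblings, then every finite restriction of $e$ extends to an isomorphism of $M$ onto $M'$. In particular, all rich siblings are isomorphic.
\item Every sibling $N$ contains a copy, and the union of a nonempty chain of copies in $N$ is a copy.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a tuple $a$ of a sibling $N$ is \emph{settled in $N$} if every sibling extending $N$ has an embedding into $N$ which fixes $a$. Then $a$ is also settled in every sibling extending $N$. This proves (a).

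(b) Let $a$ be a tuple of $N$, and list the tuples of $R$ of the same length as $b_0,b_1,\dots$. Put $N_0=N$. If some sibling extending $N_n$ has no embedding into $R$ sending $a$ to $b_n$, let $N_{n+1}$ be such a sibling. Otherwise let $N_{n+1}=N_n$. The union is a sibling, so it has an extension $N^*$ with an isomorphism $f\colon N^*\to R$. Let $f(a)=b_n$. The restriction of $f$ to $N_{n+1}$ shows that the second alternative held at step $n$. So every sibling extending $N^*$ embeds into $R$ with $a$ sent to $b_n$. Composing with $f^{-1}$, we see that $a$ is settled in $N^*$.

Treating the tuples of $N$ in turn and taking the union, we obtain a sibling in which all of them are settled. Repeating this $\omega$ times gives a rich sibling.

(c) Let $F\subseteq M$ be finite. Since $e(M)$ is rich, some embedding $h\colon M'\to e(M)$ fixes $e(F)$. Then $e^{-1}h$ embeds $M'$ into $M$ and extends the inverse of $e{\restriction}F$. By symmetry, the finite restrictions of embeddings $M\to M'$ are exactly the inverses of the finite restrictions of embeddings $M'\to M$. They therefore form a back-and-forth system.

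(d) A rich sibling exists by (b), and it embeds into $N$. The second assertion follows from (a).
\end{proof}

We use (c) constantly in the following form: if $M\subseteq M'$ are rich and $F\subseteq M$ is finite, then some isomorphism of $M$ onto $M'$ fixes $F$.

\begin{lemma}\label{lem:extend}
If $N\preceq N'$, then every $\sigma\in\Gamma(N)$, extended by the identity, belongs to $\Gamma(N')$.
\end{lemma}

\begin{proof}
Let $\sigma'$ be the extension, and let $h\colon N'\to N$ be an embedding fixing the support of $\sigma$. Then $h\sigma'=\sigma h$, so $\sigma'$ is an automorphism.
\end{proof}

\section{The number of siblings in the presence of an order}\label{sec:order}

A sequence $(c_q)_{q\in\Q}$ of pairwise disjoint tuples outside $M$ is \emph{indiscernible over $M$} if the type of $c_{q_1}\dots c_{q_n}$ over $M$, for $q_1<\dots<q_n$, depends only on $n$.

\begin{theorem}\label{thm:order}
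Let $M$ and $N=M\cup\bigcup_{q\in\Q}c_q$ be siblings, where $(c_q)$ is indiscernible over $M$. If the $c_q$ do not form a clique in $N$, then $\sib(R)=2^{\aleph_0}$.
\end{theorem}

\begin{proof}
Call the $c_q$ \emph{rows}. If a tuple $u$ lies in one row, let $u[r]$ be the tuple occupying the same positions in $c_r$. An \emph{inversion} is a triple $(u,v,P)$ such that $u\subseteq c_q$ and $v\subseteq c_r$ for some $q<r$, the finite set $P\subseteq N$ meets no row with index in $[q,r]$, and
\[
uv\not\equiv_P u[r]\,v[q].
\]
There is an inversion. Otherwise, in the union of $M$ and finitely many rows, any two consecutive rows would be exchangeable. Then any two rows would be, and the rows would form a clique.

Choose an inversion $(a,b,P)$ with $|a|+|b|$ least. By indiscernibility $a$ and $b$ are nonempty. We may assume that $a\subseteq c_0$ and $b\subseteq c_1$. Put $a_q=a[q]$ and $b_q=b[q]$, and let $\varphi(x,y)$ mean that $xy\equiv_P a_0b_1$. For distinct $q,r\in[0,1]$, we have $\varphi(a_q,b_r)$ if and only if $q<r$.

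Let $P^*=P\cup c_0\cup c_1$. For $X\subseteq\Q\cap(0,1)$, consider the sibling
\[
N_X=M\cup P^*\cup\bigcup_{q\in X}c_q .
\]
Let $U_X$ be the set of tuples $x$ of $N_X$ with $x\equiv_{P^*}a_{1/2}$, and $V_X$ the set of tuples $y$ of $N_X$ with $y\equiv_{P^*}b_{1/2}$. Note that $a_q\in U_X$ and $b_q\in V_X$ for $q\in X$.

\begin{claim}
Every member of $U_X\cup V_X$ lies in a single row, with index in $X$.
\end{claim}

\begin{proof}
Let $x\in U_X$. Then $x$ avoids $P^*$, $\varphi(x,b_1)$ holds and $\varphi(x,b_0)$ fails. Let $r$ move from $0$ to $1$, skipping the indices of the rows which meet $x$. By indiscernibility, the truth value of $\varphi(x,b_r)$ can change only when $r$ passes such an index $q$. Let $u$ be the part of $x$ in $c_q$, and put $P'=P\cup(x\setminus u)$. Take $r<q<r'$ so close to $q$ that $P'$ meets no row with index in $[r,r']$. If $x$ is not contained in $c_q$, then $(b_r,u,P')$ is not an inversion, by minimality. So
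\[
b_r\,u\equiv_{P'}b_q\,u[r]\equiv_{P'}b_{r'}\,u ,
\]
and the truth value does not change at $q$. As it changes somewhere, $x$ lies in one row. The argument for $V_X$ is symmetric.
\end{proof}

Let $x\in U_X$ lie in $c_q$, and let $y\in V_X$ lie in $c_r$. Using indiscernibility and the definitions of $U_X$ and $V_X$ alternately, we get
\begin{align*}
xy&\equiv_P x\,y[1]\equiv_P a_q\,y[1]\equiv_P a_0\,y\equiv_P a_0b_r&&\text{if }q<r,\\
xy&\equiv_P x\,y[0]\equiv_P a_q\,y[0]\equiv_P a_1\,y\equiv_P a_1b_r&&\text{if }q>r.
\end{align*}
So $\varphi(x,y)$ holds in the first case and fails in the second.

For $x,x'\in U_X$, write $x\ll x'$ if infinitely many $y\in V_X$ satisfy $\varphi(x,y)$ but not $\varphi(x',y)$. If $x\subseteq c_q$ and $x'\subseteq c_{q'}$, this says that $q<q'$ and $X\cap(q,q')$ is infinite. Given a countable chain $L$, choose $X$ isomorphic to the ordered sum, indexed by $L$, of copies of $\Z$. Then incomparability for $\ll$ is an equivalence relation on $U_X$, and the ordered quotient is isomorphic to $L$. This quotient is preserved by isomorphisms fixing $P^*$. There are $2^{\aleph_0}$ nonisomorphic countable chains, so Lemma \ref{lem:constants} applies.
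\end{proof}

\section{Thin extensions of a rich structure}\label{sec:thin}

Fix a rich sibling $M$. A finite set or a tuple is \emph{over $M$} if it lies in $N\setminus M$ for some sibling $N\supseteq M$. A \emph{type over $M$} will mean the type of such a tuple.

Let $F\subseteq M$ be finite. A finite set $A$ over $M$ is \emph{$F$-thin} if every copy in $M\cup A$ which contains $F$ is contained in $M$. It is \emph{thin} if it is $F$-thin for some $F$. We use the same words for tuples and types.

An isomorphism $f\colon M\to M'$ carries a type $p$ over $M$ to a type $f(p)$ over $M'$. The type $p$ is \emph{$F$-invariant} if $g(p)=p$ for all $g\in\Aut(M)$ fixing $F$. It is \emph{invariant} if this holds for some finite $F$. This section is devoted to the following result.

\begin{theorem}\label{thm:finite}
Suppose that $\sib(R)<2^{\aleph_0}$. For each finite $F\subseteq M$ and each $k$, there are only finitely many $F$-thin types of length $k$. Every thin type is invariant.
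\end{theorem}

\subsection{Thin sets and invariant types}

\begin{lemma}\label{lem:thin}
\begin{enumerate}[(a)]
\item The property that $A$ is $F$-thin over $M$ is preserved if we enlarge $F$, shrink $A$, or replace $M$ by a copy in $M$ containing $F$.
\item Suppose that $M\cup B\subseteq M'$ with $M'$ rich, that $B$ is $F$-thin over $M$, and that $A$ is $F$-thin over $M'$. Then $A\cup B$ is $F$-thin over $M$.
\item A finite set $A$ over $M$ is thin if and only if $M$ is a maximal copy in $M\cup A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (a) and (b), and the forward implication of (c), are immediate from the definition.

Suppose that $M$ is a maximal copy in $M\cup A$. Choose $B\subseteq A$ maximal such that, for every finite $H\subseteq M$, the set $H\cup B$ lies in a copy in $M\cup A$. The empty set has this property. For $x\in A\setminus B$, choose a finite $F_x\subseteq M$ such that $F_x\cup B\cup\{x\}$ lies in no copy, and let $F$ be the union of the $F_x$. Every copy containing $F\cup B$ is then contained in $M\cup B$. By Lemma \ref{lem:rich}(a), $M\cup B$ is rich. Hence $B=\emptyset$, and $A$ is $F$-thin.
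\end{proof}

Let $p$ be $F$-invariant and let $M'\supseteq M$ be rich. All isomorphisms $M\to M'$ fixing $F$ carry $p$ to the same type, which we denote by $p|M'$. It does not depend on the choice of $F$. An isomorphism $M'\to M''$ between rich extensions of $M$ which fixes $F$ carries $p|M'$ to $p|M''$. If $p$ is $F$-thin, so is $p|M'$. The operation commutes with passing to subtuples.

\begin{lemma}\label{lem:invariant}
Let $p$ be $F$-invariant.
\begin{enumerate}[(a)]
\item If $M\subseteq M'\subseteq M''$ are rich, then $p|M''$ restricts to $p|M'$ over $M'$. In particular it restricts to $p$ over $M$.
\item If $a$ has type $p$, then every embedding $M\to M$ fixing $F$, extended by the identity on $a$, is an embedding of $M\cup a$ into itself.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For finite $H\subseteq M'$, some isomorphism $M'\to M''$ fixes $F\cup H$. So the two types agree over $H$.

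(b) On each finite set containing $F$, the embedding agrees with an automorphism of $M$, by Lemma \ref{lem:rich}(c).
\end{proof}

Let $a$ and $b$ be tuples over $M$, where the type $p$ of $a$ is invariant. We say that $a$ \emph{lies above} $b$ if, in some sibling extending $M\cup a\cup b$, there is a copy $M'\supseteq M\cup b$ over which $a$ has type $p|M'$. Given $p$ and $b$, there is always such a tuple $a$, by Lemma \ref{lem:rich}(b).

\subsection{Proof of Theorem \ref{thm:finite}}
Let $p$ be $F$-thin and $F$-invariant, possibly of length $0$. Let $T(p,F,k)$ be the set of types of the tuples $ab$, where $b$ is an $F$-thin tuple of length $k$, and $a$ has type $p$ and lies above $b$. These types are $F$-thin by Lemma \ref{lem:thin}(b). The set $T(p,F,k)$ is preserved by the automorphisms of $M$ fixing $F$, and by the symmetric group $\mathfrak S(k)$ acting on the last $k$ coordinates.

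If $T(p,F,k)$ is finite, then its members are distinguished over some finite $F'\supseteq F$, and so each of them is $F'$-invariant. When $p$ has length $0$, it is the set of all $F$-thin types of length $k$. It is therefore enough to prove that $T(p,F,k)$ is always finite.

We use induction on $k$, for all $p$ and $F$ at once. The case $k=0$ is trivial. Let $k\geq1$, and suppose that $T=T(p,F,k)$ is infinite. By induction there is a finite $F'\supseteq F$ such that the members of $T(p,F,l)$ are $F'$-invariant for all $l<k$. Let $E$ be the closure under $\mathfrak S(k)$ of
\[
\bigcup\{T(t,F',k-l):0<l<k,\ t\in T(p,F,l)\}.
\]
By induction $E$ is finite. It is preserved by the automorphisms fixing $F'$.

Choose finite sets $F'\subseteq H_1\subseteq H_2\subseteq\cdots$ with union $M$. Define the distance between two distinct members of $T$ to be $2^{-n}$, where $n$ is least such that they differ over $H_n$. Since the age of $R$ is countable, only countably many types over each $H_n$ occur, so $T$ is separable. Choose $t_1,t_2,\dots$ in $T$ such that every nonempty open set contains $t_n$ for infinitely many $n$. We shall realize approximations to all the $t_n$ in one sibling.

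Fix a tuple $a$ of type $p$ over $M$. Let $a'b$ have type $t_n$, where $a'$ has type $p|M'$ for a rich $M'\supseteq M\cup b$. Take an isomorphism $M'\to M$ fixing $H_n$. It extends to an isomorphism $M'\cup a'\to M\cup a$ sending $a'$ to $a$. Let $j_n\colon M\to M$ be its restriction to $M$, and let $b_n$ be the image of $b$. Put
\[
e_0=\mathrm{id},\qquad e_n=j_1\circ\dots\circ j_n,\qquad M_n=e_n(M),\qquad d_n=e_{n-1}(b_n).
\]
The $M_n$ are decreasing copies, and $d_n\subseteq M_{n-1}\setminus M_n$. By Lemma \ref{lem:invariant}(b), applied to $e_{n-1}$, the tuple $ad_n$ has type $e_n(t_n)$ over $M_n$. In particular $d_n$ is $F$-thin over $M_n$.

For $m\geq n$, the maps $e_m$ and $e_n$ agree on $H_n$. So the $e_n$ converge pointwise to an embedding $e$, which fixes $F'$. Its image $M_\infty$ is a copy contained in every $M_n$. For a set $X$ of positive integers, consider the sibling
\[
N_X=M_\infty\cup a\cup\bigcup_{n\in X}d_n .
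\]

\begin{claim}\label{claim:base}
Every copy in $N_X$ which contains $F$ is contained in $M_\infty$.
\end{claim}

\begin{proof}
Such a copy avoids $a$, since $a$ is $F$-thin over $M$. If it avoids $a,d_1,\dots,d_{n-1}$, then it lies in $M_n\cup d_n$, and so it avoids $d_n$.
\end{proof}

For a $k$-tuple $d$ in $\bigcup_n d_n$, let $\theta(d)$ be the type of $ad$ over $M_\infty$, carried to $M$ by $e^{-1}$.

\begin{claim}\label{claim:hybrid}
Each $\theta(d_n)$ belongs to $T$, and every nonempty open subset of $T$ contains $\theta(d_n)$ for infinitely many $n$. If $d$ is not a rearrangement of any $d_n$, then $\theta(d)\in E$.
\end{claim}

\begin{proof}
The isomorphism $e^{-1}\colon M_\infty\to M$ fixes $F$, so $e(p)|M=p$. Thus, over $M_\infty$, the tuple $a$ has type $e(p)$ and lies above $d_n$. As $d_n$ is $F$-thin over $M_\infty$, we get $\theta(d_n)\in T$. Since $e$ and $e_n$ agree on $H_n$, the types $\theta(d_n)$ and $t_n$ agree over $H_n$. This gives the assertion about open sets.

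Now suppose that $d$ meets several of the $d_n$, and let $n$ be the least index involved. After a rearrangement $d=d'd''$, where $d'\subseteq d_n$ has length $l$ with $0<l<k$, and $d''\subseteq M_n$. The type of $ad'$ over $M_n$ is $e_n(t)$ for some $t\in T(p,F,l)$. This $t$ is $F'$-invariant, and the isomorphism $e_ne^{-1}\colon M_\infty\to M_n$ fixes $F'$. Hence $e_n(t)=e(t)|M_n$. So, over $M_\infty$, the tuple $ad'$ has type $e(t)$ and lies above $d''$. By Claim \ref{claim:base}, $d''$ is $F'$-thin over $M_\infty$. Therefore $\theta(d)\in T(t,F',k-l)$.
\end{proof}

Let $Z$ be the quotient of $T\setminus E$ by $\mathfrak S(k)$. This finite group acts by isometries, so $Z$ is an infinite metrizable space. For $z\in Z$, let $\mu_X(z)$ be the number of $n\in X$ with $\theta(d_n)\in z$. By Claim \ref{claim:hybrid}, it is also the number of $k$-element subsets of $N_X\setminus(M_\infty\cup a)$ having an enumeration $d$ with $\theta(d)\in z$.

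Let $f\colon N_X\to N_Y$ be an isomorphism fixing $F'\cup a$. It maps $M_\infty$ onto itself, by Claim \ref{claim:base}. The automorphism $g=e^{-1}fe$ of $M$ fixes $F'$, so it induces a homeomorphism of $Z$. Since $\theta(f(d))=g(\theta(d))$, we have $\mu_Y\circ g=\mu_X$. Hence $\mu_X$ and $\mu_Y$ take the same values and have homeomorphic supports. There are two cases.

\emph{Case 1: $Z$ has infinitely many isolated points $z_1,z_2,\dots$.} Each $z_i$ contains $\theta(d_n)$ for infinitely many $n$. Given a set $S$ of positive integers, we can choose $X$ so that $\mu_X(z_i)=i$ for $i\in S$, and $\mu_X$ vanishes elsewhere. Then $S$ is the set of nonzero values of $\mu_X$.

\emph{Case 2: $Z$ has finitely many isolated points.} The other points form a nonempty open set $Z'$ without isolated points. The classes of the $\theta(d_n)$ which lie in $Z'$ are dense in it. So they form a nonempty countable metrizable space without isolated points, which is homeomorphic to $\Q$ by Sierpi\'nski's theorem \cite{sierpinski}. Each of its subsets is the support of some $\mu_X$, and $\Q$ has $2^{\aleph_0}$ pairwise nonhomeomorphic subspaces \cite{MS}.

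In both cases Lemma \ref{lem:constants} gives $\sib(R)=2^{\aleph_0}$. This contradiction proves Theorem \ref{thm:finite}. \qed

\section{Decomposition of thin extensions}\label{sec:sums}

In this section and the next, we assume that $\sib(R)<2^{\aleph_0}$. Thus thin types are invariant.

\subsection{The product of two thin types}

\begin{proposition}\label{prop:commute}
Let $a,a'$ have the thin type $p$, and let $b,b'$ have the thin type $q$. If $a$ lies above $b$ and $b'$ lies above $a'$, then $ab\equiv_M a'b'$.
\end{proposition}

\begin{proof}
Suppose that $ab\not\equiv_F a'b'$ for some finite $F\subseteq M$. Enlarge $F$ so that $p$ and $q$ are $F$-thin and $F$-invariant. Let $M'\supseteq M\cup b$ and $M''\supseteq M\cup a'$ be rich structures such that $a$ has type $p|M'$ and $b'$ has type $q|M''$.

We build rich structures $M=M_0\subseteq M_1\subseteq\cdots$. Given $M_{2i}$, extend an isomorphism $M\to M_{2i}$ fixing $F$ to an isomorphism of $M'$ onto a structure $M_{2i+1}$. Let $b_i$ be the image of $b$. Then extend an isomorphism $M\to M_{2i+1}$ fixing $F$ to an isomorphism of $M''$ onto a structure $M_{2i+2}$. Let $a_i$ be the image of $a'$. Thus $b_i$ has type $q|M_{2i}$ and $a_i$ has type $p|M_{2i+1}$. For $i<j$, Lemma \ref{lem:invariant}(a) shows that $a_j$ has type $p|M_{2i+1}$ over $M_{2i+1}$, and that $b_j$ has type $q|M_{2i+2}$ over $M_{2i+2}$. Hence
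\begin{equation}\label{eq:order}
a_jb_i\equiv_F ab\qquad\text{and}\qquad a_ib_j\equiv_F a'b'\qquad(i<j).
\end{equation}

Put $c_i=a_ib_i$. By Lemma \ref{lem:thin}(b), every finite union of the $c_i$ is $F$-thin over $M$. So, by Theorem \ref{thm:finite}, the tuples $c_{i_1}\dots c_{i_n}$ have only finitely many types over $M$ for each $n$. By Ramsey's theorem there are infinite sets $I_1\supseteq I_2\supseteq\cdots$ such that all increasing $n$-term sequences from $I_n$ give the same type $r_n$.

The $r_n$ are compatible with one another. They define an extension $N$ of $M$ by an indiscernible sequence indexed by $\Q$, whose increasing $n$-term subsequences have type $r_n$. This $N$ is the union of an increasing sequence of siblings, so it is a sibling. By \eqref{eq:order} the sequence is not a clique, which contradicts Theorem \ref{thm:order}.
\end{proof}

Keeping $a'b'$ fixed, we see that the type of $ab$, where $a$ lies above $b$, depends only on $p$ and $q$. We denote it by $p\otimes q$. Two disjoint thin sets $A,B$ in a sibling extending $M$ are \emph{independent}, written $A\perp B$, if $ab$ has type $p\otimes q$, where $a,b$ enumerate $A,B$ and have types $p,q$. The choice of enumerations is irrelevant.

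\begin{lemma}\label{lem:indep}
\begin{enumerate}[(a)]
\item If $A\perp B$, then $B\perp A$, the set $A\cup B$ is thin, and $A'\perp B'$ for all $A'\subseteq A$ and $B'\subseteq B$.
\item If $A\perp(B\cup C)$ and $B\perp C$, then $(A\cup B)\perp C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Symmetry is Proposition \ref{prop:commute}, and thinness is Lemma \ref{lem:thin}(b). The relation of lying above passes to subtuples.

(b) We must show that $p\otimes(q\otimes r)=(p\otimes q)\otimes r$. Choose $F$ such that $p$, $q$ and $p\otimes q$ are $F$-invariant. Let $c$ have type $r$, and let $M_1\supseteq M\cup c$ be rich. Take a tuple of type $p$ lying above a tuple of type $q$, and transport this configuration along an isomorphism $M\to M_1$ fixing $F$. We obtain tuples $a,b$ and a rich $M_2\supseteq M_1\cup b$ such that $a$, $b$ and $ab$ have types $p|M_2$, $q|M_1$ and $(p\otimes q)|M_1$. Then $b$ lies above $c$, $a$ lies above $bc$, and $ab$ lies above $c$. So $abc$ has both types.
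\end{proof}

\subsection{Sums}
A nonempty finite thin set is \emph{connected} if it is not the union of two nonempty independent sets. Two connected sets are of the same \emph{kind} if they have enumerations of the same type over $M$. Let $\delta$ be the number of kinds.

A \emph{sum over $M$} is a sibling $N\supseteq M$ together with a partition of $N\setminus M$ into connected sets, its \emph{components}, each of which is independent of every finite union of the others. By Lemma \ref{lem:indep} and induction, any two disjoint finite unions of components are then independent.

\begin{lemma}\label{lem:sums}
\begin{enumerate}[(a)]
\item Every countable family of types of connected sets, with repetitions allowed, is realized by the components of a sum. A bijection between two sums which fixes $M$, and sends enumerated components to enumerated components of the same type, is an isomorphism.
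\item If $N'$ is obtained from a sum $N$ by deleting some components, then $N'\preceq N$.
\item Suppose that $\delta$ is finite. If $N\supseteq M$ is a sibling and all finite subsets of $N\setminus M$ are thin, then $N$ is a sum over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a subset $A$ of a finite thin set $D$ a \emph{summand} of $D$ if $A\perp(D\setminus A)$. By Lemma \ref{lem:indep}, a summand of a summand is a summand.

(a) Add the components one at a time, each independent of the union of the earlier ones. At every stage each component is a summand of the set constructed so far. The union is a sibling because $R$ is inductive. In any sum, the type of a finite sequence of components is the product of their types, and this gives the second assertion.

(b) A finite subset of $N'$ is contained in some $F\cup a$, where $F\subseteq M$ is finite and $a$ enumerates a finite union of components of $N'$. We may assume that the type $p$ of $a$ is $F$-invariant. Let $M_1$ be a rich extension of $N\setminus a$, and let $a'$ have type $p|M_1$. Every tuple in $N\setminus(M\cup a)$ is independent of both $a$ and $a'$, so $a\equiv_{N\setminus a}a'$. Thus $N$ embeds into $M_1\cup a'$ by a map fixing $N\setminus a$ and sending $a$ to $a'$. An isomorphism $M_1\to M$ fixing $F$ extends to an isomorphism $M_1\cup a'\to M\cup a$ sending $a'$ to $a$. The composite embeds $N$ into $N'$ and fixes $F\cup a$.

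(c) By induction on its size, every finite $D\subseteq N\setminus M$ has a partition into connected summands. By Lemma \ref{lem:indep}(a), each connected subset of $D$ lies in one of them. Connected sets have bounded size, so every point of $N\setminus M$ lies in a maximal connected subset $C$ of $N\setminus M$. Such a $C$ is a block of the partition of every finite $D\supseteq C$. So the maximal connected sets are pairwise disjoint, and they are the components of a sum.
\end{proof}

By (a), a sum can be enlarged by new components of any kinds. Also, two components enumerated by tuples of the same type are exchangeable.

\section{The number of sums}\label{sec:count}

We still assume that $\sib(R)<2^{\aleph_0}$, and prove the following.

\begin{theorem}\label{thm:count}
The number $\delta$ is finite. If $\delta\geq1$, then $\sib(R)$ is infinite.
\end{theorem}

We do not yet know that an isomorphism between sums preserves $M$. We shall instead read the multiplicities of the kinds from the orbits of $\Gamma(N)$. By Lemmas \ref{lem:extend} and \ref{lem:sums}(b), the members of $\Gamma(N)$ extend by the identity to every sum obtained from $N$ by adding components.

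\begin{lemma}\label{lem:blocks}
Let $C$ and $D$ be components of a sum $N$, possibly equal, and let $\sigma\in\Gamma(N)$. If $\sigma(D)$ meets $C$, then $\sigma(D)=C$, and $C$ and $D$ are of the same kind.
\end{lemma}

\begin{proof}
Add two new components $C'$ and $D'$, of the kinds of $C$ and $D$. In the larger sum there are swaps $\tau$ of $C$ with $C'$ and $\tau'$ of $D$ with $D'$ which are automorphisms. Then $\rho=\sigma\tau'\sigma^{-1}$ swaps $\sigma(D)$ with $D'$.

The supports of $\tau$ and $\rho$ meet exactly in $I=\sigma(D)\cap C$. So $(\tau\rho)^2$ is the product of the $3$-cycles $(x,\tau x,\rho x)$ for $x\in I$. This automorphism fixes $M\cup(C\setminus I)$ and sends $I$ into $C'$. Since $C'\perp C$, it follows that $I\perp(C\setminus I)$. As $C$ is connected, $I=C$.

Thus $C\subseteq\sigma(D)$, and the same argument for $\sigma^{-1}$ gives equality. Finally, $\rho$ now fixes $M$ and sends $C$ onto $D'$, so the kinds agree.
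\end{proof}

\begin{lemma}\label{lem:orbits}
For each kind there is an integer $m$ with the following property. If the kind occurs exactly $f$ times in a sum $N$, with $f$ finite, and $C$ is a component of that kind, then the $\Gamma(N)$-orbit of each point of $C$ has at least $f$ and at most $|C|(f+m)$ elements.
\end{lemma}

\begin{proof}
Let $c$ enumerate a set of the given kind. Suppose that $M$ contains infinitely many pairwise disjoint tuples $c_1,c_2,\dots$, each exchangeable with $c_0=c$ in $M\cup c$. Then the $c_n$ form a clique. The map sending each $c_n$ to $c_{n+1}$ and fixing all other points is an isomorphism of $M\cup c$ onto $M$. So $M\cup c$ is rich, although $c$ is thin. This is impossible.

A maximal disjoint family of tuples of $M$ exchangeable with $c$ is therefore finite. Its union meets every such tuple. Let $m$ be the size of this union. Then every disjoint family of such tuples has at most $m$ members.

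Now let $c$ enumerate the component $C$ of $N$. By Lemma \ref{lem:blocks}, the sets $\sigma(C)$, for $\sigma\in\Gamma(N)$, are pairwise equal or disjoint. Each of them is a component of the kind of $C$ or a subset of $M$. Suppose that $\sigma(C)\subseteq M$. Add a new component $c'\equiv_M c$, and conjugate the swap of $c$ and $c'$ by $\sigma$. This shows that $\sigma(c)$ is exchangeable with $c'$ in $M\cup c'$, hence with $c$ in $M\cup c$. So there are at most $f+m$ sets $\sigma(C)$, which gives the upper bound. The swaps of the components give the lower bound.
\end{proof}

\begin{lemma}\label{lem:bad}
If $f\geq 2^{|C|}$ in Lemma \ref{lem:orbits}, then the $\Gamma(N)$-orbit of a point of $C$ is contained in no copy in $N$.
\end{lemma}

\begin{proof}
Suppose that a copy $K$ contains this orbit. Enumerate the $f$ components of the kind of $C$ by tuples of the same type. All of them meet $K$, so two of them, $c_1$ and $c_2$, meet $K$ in the same nonempty set of positions. Let $\tau$ be their swap. Write $u_i$ for the part of $c_i$ in $K$, and $v_i$ for the rest.

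We first show that the $v_i$ are empty. Since $K$ is rich, there is an embedding $h\colon N\to K$ fixing $u_1\cup u_2$. The set $h(M\cup v_1)$ lies in $K\setminus(u_1\cup u_2)$, so $\tau$ fixes it. Hence $h^{-1}\tau h$ fixes $M\cup v_1$ and sends $u_1$ to $u_2$. Thus $u_1v_1\equiv_M u_2v_1$. As $u_2\perp v_1$, we get $u_1\perp v_1$. Since $c_1$ is connected, $v_1$ is empty. So $K$ contains $c_1$ and $c_2$.

Enlarge $N$ to a sum $N^+$ by adding infinitely many components $c'_n\equiv_M c_1$, and let $M^*\supseteq N^+$ be rich. The swap of $c_2$ and $c'_n$ maps $K$ onto a copy $K_n$ containing $c_1$ and $c'_n$. The swap of $c_1$ and $c'_n$ is an automorphism of $N^+$, hence of $K_n$, and hence of $M^*$ by Lemma \ref{lem:extend}. So the points of $c_1$ have infinite $\Gamma(M^*)$-orbits.

Some isomorphism $K\to M^*$ fixes $c_1$, so these points have infinite $\Gamma(K)$-orbits. By Lemma \ref{lem:extend} they have infinite $\Gamma(N)$-orbits, contrary to Lemma \ref{lem:orbits}.
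\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
For a sibling $N$, let $S(N)$ be the set of sizes of the finite $\Gamma(N)$-orbits which are contained in no copy. This is an isomorphism invariant. In a sum, such an orbit is not contained in $M$, so it meets a component.

Consider a list of distinct kinds. Let the sets of the $i$th kind have size $k_i$, and let $m_i$ be given by Lemma \ref{lem:orbits}. Choose integers $f_i\geq2^{k_i}$ and put $J_i=[f_i,\,k_i(f_i+m_i)]$. For a set $X$ of indices, let $N_X$ be the sum with $f_i$ components of the $i$th kind for each $i\in X$, and no others. By Lemmas \ref{lem:orbits} and \ref{lem:bad}, the set $S(N_X)$ is contained in $\bigcup_{i\in X}J_i$ and meets each of these intervals.

If $\delta\geq1$, we take a single kind and let its multiplicity grow. This gives infinitely many siblings. If $\delta$ were infinite, we could take an infinite list and make the $J_i$ pairwise disjoint. Then $S(N_X)$ would determine $X$, and $\sib(R)$ would be $2^{\aleph_0}$.
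\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Theorem \ref{thm:main} is contained in the following more precise statement.

\begin{theorem}\label{thm:structure}
Let $R$ be inductive with $\sib(R)<2^{\aleph_0}$, and let $M$ be its rich sibling.
\begin{enumerate}[(a)]
\item The number $\delta$ of kinds is finite, and every sibling is isomorphic to a sum over $M$.
\item $\sib(R)=1$ if $\delta=0$, and $\sib(R)=\aleph_0$ otherwise.
\item In a sum over $M$, every copy is contained in $M$. Hence every sibling has a largest copy.
\item Two sums over $M$ are isomorphic if and only if their multiplicity functions, from the set of kinds to $\N\cup\{\aleph_0\}$, lie in the same orbit of $\Aut(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The number $\delta$ is finite by Theorem \ref{thm:count}. By Lemma \ref{lem:rich}(d), a sibling $N$ has a maximal copy, which we may identify with $M$. All finite subsets of $N\setminus M$ are thin by Lemma \ref{lem:thin}(c). So $N$ is a sum by Lemma \ref{lem:sums}(c).

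(b) A sum is determined up to isomorphism by its multiplicity function, so $\sib(R)\leq\aleph_0^{\,\delta}$. The lower bound is in Theorem \ref{thm:count}.

(c) Since $\delta$ is finite, there is one finite $F\subseteq M$ such that all connected sets are $F$-thin. The group $\Aut(M)$ permutes the kinds. So all connected sets are $g(F)$-thin, for every $g\in\Aut(M)$.

Suppose that some copy in a sum contains a point $x$ of a component $C$. By Lemma \ref{lem:sums}(b), some copy $K\subseteq M\cup C$ contains $x$. Let $M^*\supseteq M\cup C$ be rich. If a copy $K'\subseteq K$ contains a point $y\in C$, then an isomorphism $M^*\to K'$ fixing $y$ maps $M$ onto a copy in $K'$ which omits $y$. After at most $|C|$ such steps we reach a copy inside $K\cap M$. It is the image of an embedding $M\to M$, so by Lemma \ref{lem:rich}(c) it contains $g(F)$ for some $g\in\Aut(M)$. As $C$ is $g(F)$-thin, $K\subseteq M$. This contradicts $x\in K$.

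(d) By (c), an isomorphism between two sums restricts to an automorphism of $M$. It therefore maps components, which are the maximal connected sets, onto components. The converse follows from Lemma \ref{lem:sums}(a).
\end{proof}

\begin{corollary}\label{cor:step}
Suppose that $\sib(R)<2^{\aleph_0}$. If $K\subsetneq K^*$ are rich, then $K\cup C$ is rich for some nonempty finite $C\subseteq K^*\setminus K$.
\end{corollary}

\begin{proof}
Otherwise $K^*$ is a sum over $K$, by Lemmas \ref{lem:thin}(c) and \ref{lem:sums}(c). This contradicts Theorem \ref{thm:structure}(c).
\end{proof}

\section{Proof of Theorem \ref{thm:categorical}}\label{sec:categorical}

We use the Ryll-Nardzewski theorem (see \cite{cameron}). It says that a countably infinite structure is $\aleph_0$-categorical if and only if its automorphism group is \emph{oligomorphic}, that is, has finitely many orbits on tuples of each length. In that case every relation invariant under the automorphism group is definable.

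\begin{lemma}\label{lem:cellular}
A cellular structure has an oligomorphic automorphism group. Its restrictions are cellular, and there are at most countably many of them up to isomorphism.
\end{lemma}

\begin{proof}
Let the structure be the disjoint union of a finite set $P$ and a clique $(d_n)$. The permutations of the clique already form an oligomorphic group. Given a restriction $Y$, sort the tuples $d_n$ which meet $Y$ into classes, according to the set of positions in which they meet it. Then $Y$ is determined up to isomorphism by $Y\cap P$ and the sizes of these finitely many classes. Enumerate each infinite class, and concatenate the traces on $Y$ of the $n$th members of these classes. The resulting tuples form a clique in $Y$ with finite complement.
\end{proof}

\begin{proposition}\label{prop:cellular}
Let $R$ be $\aleph_0$-categorical. If $\sib(R)<2^{\aleph_0}$, then $R$ is cellular. If $\sib(R)=1$, then $R$ is finitely partitionable.
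\end{proposition}

\begin{proof}
We may assume that $R$ is infinite. Let $M$ be rich, and fix embeddings $i\colon M\to R$ and $j\colon R\to M$. Let $a,b$ be tuples of $M$ such that $g(i(a))=i(b)$ for some $g\in\Aut(R)$. The embeddings $jgi$ and $ji$ send $a$ and $b$, respectively, to the same tuple. By Lemma \ref{lem:rich}(c), $a$ and $b$ lie in one orbit of $\Aut(M)$. So $M$ is $\aleph_0$-categorical. In particular its countable elementary extensions are rich.

\begin{claim}\label{claim:clique}
Every $x\in M$ with an infinite $\Aut(M)$-orbit lies in a member of an infinite clique of $M$. If $\sib(R)=1$, the clique can be taken to consist of single points.
\end{claim}

\begin{proof}
The orbit of $x$ is infinite and definable, so it acquires a new element in some countable elementary extension of $M$. Map this extension isomorphically onto $M$, sending the new element to $x$. The image of $M$ is a copy omitting $x$. Let $K$ be maximal among the copies in $M$ omitting $x$. By Corollary \ref{cor:step}, $K\cup c$ is rich for some nonempty tuple $c$ in $M\setminus K$. By maximality $x\in c$. If $\sib(R)=1$, every sibling is rich and we take $c=x$.

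Since $K\preceq K\cup c$, the type of $c$ over any finite subset of $K$ is realized in $K$ by infinitely many pairwise disjoint tuples. By Ramsey's theorem and compactness, some countable elementary extension of $K$ contains a sequence $(c_q)_{q\in\Q}$, indiscernible over $K$, with $c_q\equiv_K c$. Then $N=K\cup\bigcup_q c_q$ is a sibling, and the $c_q$ form a clique in $N$ by Theorem \ref{thm:order}.

As $N$ is the union of the copies $K\cup c_q$, it is rich by Theorem \ref{thm:structure}(c). Apply Lemma \ref{lem:rich}(c) to $K\cup c_0\subseteq N$ and to $K\cup c\subseteq M$. We obtain an isomorphism $N\to M$ sending $c_0$ to $c$.
\end{proof}

\begin{claim}\label{claim:fewer}
The group $\Gamma(M)$ has only finitely many infinite orbits on $M$.
\end{claim}

\begin{proof}
The relation of lying in the same $\Gamma(M)$-orbit is invariant under $\Aut(M)$, hence definable. The same formula defines the corresponding relation in every structure isomorphic to $M$. If the claim fails, compactness gives a countable elementary extension $M^*$ with an infinite $\Gamma(M^*)$-orbit $O$ disjoint from $M$.

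Let $K$ be maximal among the copies in $M^*$ disjoint from $O$. By Corollary \ref{cor:step}, there is a finite $C$ such that $K\cup C$ is a copy containing some $y\in O$. Some isomorphism $K\cup C\to M^*$ fixes $y$, so the $\Gamma(K\cup C)$-orbit of $y$ is infinite. By Lemma \ref{lem:extend} this orbit lies in $O$, hence in the finite set $C$. This is a contradiction.
\end{proof}

Let $O_1,\dots,O_s$ be the infinite orbits of $\Gamma(M)$, and let $P$ be the complement of their union. By Claim \ref{claim:clique}, the points of $P$ have finite $\Aut(M)$-orbits, so $P$ is finite. The same claim gives, for each $r\leq s$, an infinite clique whose members all meet $O_r$. Choose recursively members $d_{r,n}$ of the $r$th clique, for $r\leq s$ and $n\in\N$, which are pairwise disjoint and disjoint from $P$. The tuples $d_n=d_{1,n}\dots d_{s,n}$ form a clique, so
\[
N=P\cup\bigcup_n d_n
\]
is cellular. If $\sib(R)=1$, the $d_{r,n}$ are single points and $N$ is finitely partitionable.

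We show that $N$ has the same age as $M$. Let $Y\subseteq M$ be finite and let $y\in Y\setminus N$. Some $\sigma\in\Gamma(M)$ sends $y$ into $d_0$. Let $\pi\in\Gamma(M)$ be a permutation of the $d_n$ which moves $Y\cap\bigcup_n d_n$ off the support of $\sigma$. Since $\sigma(P)=P$, the automorphism $\sigma\pi$ sends $(Y\cap N)\cup\{y\}$ into $N$. Repeating this, we send all of $Y$ into $N$.

By Lemma \ref{lem:cellular}, $N$ is $\aleph_0$-categorical, hence universal for its age. So $R$ embeds into $N$, and $R$ is cellular by the same lemma. If $N$ is finitely partitionable, so is $R$.
\end{proof}

A finitely partitionable structure has one sibling; this is the easy direction of \cite[Theorem 1.1]{LPSW}. If $R$ is cellular and not finitely partitionable, then $\sib(R)\leq\aleph_0$ by Lemma \ref{lem:cellular} and $\sib(R)\neq1$ by Proposition \ref{prop:cellular}. So $\sib(R)=\aleph_0$ by Theorem \ref{thm:main}. If $R$ is not cellular, then $\sib(R)=2^{\aleph_0}$ by Proposition \ref{prop:cellular}. This proves Theorem \ref{thm:categorical}. \qed

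\section{Conclusion}\label{sec:conclusion}

\subsection{Homogeneous structures with one sibling}
Theorem \ref{thm:structure} describes the siblings in terms of the rich one. We have described the rich sibling itself only in the $\aleph_0$-categorical case, and in general it need not be cellular. For example, take a countable dense subset of $\{0,1\}^{\N}$ with, for each $n$, the relation of agreeing on the first $n$ terms. A back-and-forth argument shows that this structure is homogeneous and does not depend on the dense set chosen. The image of a self-embedding has $2^n$ classes for the $n$th relation, so it is dense. Hence the structure has one sibling. It has infinitely many types of pairs, so it is not cellular.

\begin{problem}
Describe the countable homogeneous structures which have exactly one sibling.
\end{problem}

\subsection{Structures which are not inductive}
By \cite{ALTW}, the hypothesis of Theorem \ref{thm:main} cannot simply be dropped. Those counterexamples have finitely many siblings, so they do not touch the other gap predicted by Thomass\'e. We do not know whether that gap holds for all structures.

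\begin{problem}
If a countable relational structure has uncountably many siblings, must it have $2^{\aleph_0}$ of them?
\end{problem}

\end{document}
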